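\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{questions}[theorem]{Questions}
\newtheorem{answers}[theorem]{Answers}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\numberwithin{equation}{section}

\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\cA{\mathcal{A}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cW{\mathcal{W}}
\newcommand\rk{\operatorname{rk}}

\begin{document}

\title{Sparse multiples of squarefree polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

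\begin{abstract}
We consider the least number $\tau(f)$ of terms in a nonzero multiple
of a squarefree polynomial $f \in \QQ[x]$, with no bound imposed on
the degree or the height of the multiple.  We prove that computing
$\tau(f)$ is Turing equivalent to the effective Mordell--Lang problem
for algebraic tori of arbitrary dimension.  So is approximating
$\tau(f)$ within any constant factor, and so is bounding the degree of
a sparsest multiple.  Any one of these algorithms would therefore
solve the Skolem problem for simple linear recurrences.  In the other
direction, we give an unconditional algorithm that decides whether
$\tau(f) \leq t$ when $f$ has degree $d \geq 5$ and Galois group
$S_d$, and $t \leq \lceil d/2 \rceil$.  The equivalence rests on a
structure theorem for the sparse elements of an ideal generated by
linear forms, together with a $2$-adic argument that carries it over
to one variable.
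\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Sparse multiples}

A polynomial is \emph{sparse} if it has few terms, whatever its
degree.  Multiplication can make a polynomial sparser, as the identity
$(1+x+\cdots+x^{d})(x-1) = x^{d+1}-1$ shows.  Sparse multiples are of
interest in computer algebra, where they compress their factors
\cite{GRT}, in number theory \cite{PR,GS}, and in the theory of
recurrence sequences, where they are the recurrences with few terms.

\begin{definition}
Write $|F|$ for the number of terms of a Laurent polynomial~$F$ in any
number of variables.  For nonzero $f \in \QQ[x]$, set
\[
  \tau(f) = \min\{\,|fh| : 0 \neq h \in \QQ[x]\,\}.
\]
\end{definition}

The minimum is unchanged if $h$ is allowed to be a Laurent polynomial.
Linear algebra decides whether $f$ has a multiple with prescribed
exponents.  The difficulty is that the exponents are not bounded in
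advance.

\begin{example}\label{ex:berstel}
Let $f = x^3-2x^2+4x-4$, and let $b_n$ be the coefficient of~$x^2$ in
the remainder of $x^n$ modulo~$f$.  For $n \geq 2$, the polynomial $f$
divides some $x^n+cx+c'$ exactly when $b_n = 0$.  This is Berstel's
sequence, which vanishes at $n = 0,1,4,6,13$, and then once more at
$n=52$.
\end{example}

\subsection{Power sums}

Example~\ref{ex:berstel} relates sparse multiples to exponential
Diophantine equations.  We need these equations in any number of
unknowns.

\begin{definition}\label{d:power}
A \emph{power sum} is a function $P : \ZZ^n \to \QQ$ of the form
\[
  P(u) = \sum_{k} c_k\, \alpha_{k1}^{u_1} \cdots \alpha_{kn}^{u_n},
\]
where the sum is finite and the coefficients $c_k$ and the
\emph{bases} $\alpha_{kj} \neq 0$ are algebraic.
\end{definition}

Power sums are closed under addition, multiplication, and integer
affine substitution.  Any finite system of equations of this shape,
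even with irrational values, is equivalent to a single equation $P=0$:
take norms down to~$\QQ$ and add their squares.

Laurent \cite{Lau} proved the Mordell--Lang conjecture for tori: a
subvariety of $\mathbb{G}_m^r$ in characteristic zero meets a finitely
generated subgroup in finitely many cosets of subgroups.  Hence the
zero set of a power sum is a finite union of cosets of subgroups
of~$\ZZ^n$.  The \emph{effective Mordell--Lang problem} asks for an
algorithm that computes these cosets.  To our knowledge it is open
even for $n=1$.  That case contains the \emph{Skolem problem} for
simple recurrences: decide whether a linear recurrence sequence with
squarefree characteristic polynomial has a zero term \cite{OW}.

\subsection{Algorithms for short polynomials}

Giesbrecht, Roche, and Tilak \cite{GRT} gave an algorithm that finds
binomial multiples.  For three or more terms they gave one that
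requires a bound on the height of the multiple, and the absence of
repeated cyclotomic factors in~$f$.  They left open whether these
restrictions can be removed \cite[Section~6]{GRT}.  For
squarefree~$f$, the height bound is the only restriction.  It can be
removed for trinomials, by the effective estimates of Bilu and Luca
\cite{BL}; see \cite[Proposition~6.1]{BHK}.

For ideals in many variables, containment of a binomial is decidable
\cite{JKK}.  Boege, Hofer, and Kahle \cite{BHK} showed that
containment of a trinomial is undecidable, and Hofer \cite{Hof}
extended this to every larger number of terms.  The ideals in
\cite{BHK} are not reduced, and the authors point out that their
result leaves radical ideals open.  The simplest radical ideals are
those generated by one squarefree polynomial in one variable.

\begin{questions}\label{q}
Let $f \in \QQ[x]$ be squarefree.
\begin{enumerate}
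\item How hard is it to compute $\tau(f)$?
\item Is it easier to approximate $\tau(f)$, or to bound the degree of
a sparsest multiple?
\item For which $f$ can the height bound be removed beyond trinomials?
\end{enumerate}
\end{questions}

\begin{answers}\label{a}
Our results on Questions~\ref{q} are these.
\begin{enumerate}
\item (Theorem~\ref{t:main})
It is exactly as hard as the effective Mordell--Lang problem in all
dimensions: an algorithm for either yields an algorithm for the other.

\item (Theorem~\ref{t:main})
No.  A computable degree bound, or an approximation within any fixed
factor, already solves the effective Mordell--Lang problem.

\item (Theorem~\ref{t:galois} and Corollary~\ref{c:galois})
It can be removed for $t$ terms whenever the Galois group of~$f$ is
transitive on sets of $k$ roots for each $k<t$ and the roots have at
least $t$ different absolute values.
\end{enumerate}
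\end{answers}

We do not determine whether the equivalent problems in the first two
answers are algorithmically solvable.  The point is that the
squarefree case in one variable, which looks very special, contains
every purely exponential Diophantine equation.

\subsection{Shift systems}

Example~\ref{ex:berstel} does not by itself prove any hardness.  A
sparse multiple may use any exponents and any coefficients, and $f$
always has a multiple with at most $\deg(f)+1$ terms, namely itself.
To encode an equation we must force every sparse multiple into a
prescribed shape.  The following notion records the shapes we can
prescribe.

\begin{definition}\label{d:shift}
A \emph{shift system} $(V,X,W,\iota)$ consists of nonzero
finite-dimensional $\QQ$-vector spaces $V$ and~$W$, an automorphism
$X$ of~$V$ with squarefree minimal polynomial, and a linear map $\iota
: W \to V$.  A \emph{relation of length~$m$} is an equation
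\[
  \sum_{U \in \cU} X^U \iota(w_U) = 0,
\]
where $\cU$ is a set of $m \geq 1$ integers and each $w_U \in W$ is
nonzero.  The \emph{girth} $\varrho$ is the least length of a
relation.
\end{definition}

Section~\ref{s:shift} expresses the solvability of an exponential
equation in terms of girth.  Sections~\ref{s:linear}--\ref{s:transfer}
then construct a squarefree polynomial $f = g\Phi$ for which $\tau(f)$
is proportional to the girth, up to an absolute constant and in a
prescribed range.  The two factors have separate tasks.  The
factor~$g$ forces any $h$ with $gh$ sparse to be a short sum of shifts
of polynomials from a copy of~$W$.  Divisibility of~$h$ by~$\Phi$ then
says that these shifts form a relation.  Section~\ref{s:ML} deduces
the equivalence.  Section~\ref{s:galois}, which is independent of the
others, contains the algorithm for large Galois groups.

\section{Shift systems and power sums}\label{s:shift}

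In this section we attach a shift system to a power sum, and then show
that $V$ may be taken to be a quotient of~$\QQ[x]$.  Alternating
tensors allow us to require that the unknowns be distinct, which
Section~\ref{s:ML} will use to express inequations.

\begin{prop}\label{p:tensor}
Let $n \geq 2$, and let $P$ be a power sum on~$\ZZ^n$ that is
invariant under permuting the coordinates and under translation by
$(1,\ldots,1)$.  Given $P$ and an integer $K \geq n$, one can compute
a shift system whose girth is at most~$n$ if $P$ has a zero with
pairwise distinct coordinates, and exceeds~$K$ otherwise.
\end{prop}

\begin{proof}
Let $\cA$ be the $\QQ$-span of the functions $u \mapsto 2^{iu}$
on~$\ZZ$, for $0 \leq i < K$.  By Vandermonde, functions in~$\cA$ take
arbitrary prescribed values on any $K$ integers.  Choose a squarefree
$p \in \QQ[y]$ with $p(0) \neq 0$ whose roots include $2^i$ and
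$2^i\alpha$, for all $0 \leq i < K$ and all bases $\alpha$ of~$P$.
Set
\[
  A = \QQ[y]/\langle p \rangle \quad\text{and}\quad
  \cT = A^{\otimes n}
  = \QQ[y_1,\ldots,y_n]/\langle p(y_1),\ldots,p(y_n) \rangle.
\]
Each $\varphi \in \cA$ defines a functional $y^u \mapsto \varphi(u)$
on~$A$, so powers of~$y$ with at most $K$ distinct exponents are
linearly independent in~$A$.  Likewise, each $\varphi \in \cA^{\otimes
n}$ defines a functional $y^u \mapsto P(u)\varphi(u)$ on~$\cT$.  Let
$\cN \subset \cT$ be the space of alternating tensors killed by all of
the latter functionals.  Multiplication by $y_1 \cdots y_n$ is an
automorphism $X$ of~$\cT$ with squarefree minimal polynomial, because
$\cT$ is reduced.  It preserves~$\cN$, because $P$ and $\cA^{\otimes
n}$ are invariant under diagonal translation.  Take $V = \cT/\cN$ and
$W = 1 \otimes A^{\otimes(n-1)}$, with $\iota$ the projection.  Note
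that
\begin{equation}\label{eq:XW}
  X^U W = y^U \otimes A^{\otimes(n-1)} \quad\text{for } U \in \ZZ.
\end{equation}

Suppose that $u$ is a zero of~$P$ with distinct coordinates.  The
alternating sum of the tensors $y^{\pi(u)}$ over all
permutations~$\pi$ is a nonzero element of~$\cN$.  By~\eqref{eq:XW} it
lies in $X^{u_1}W + \cdots + X^{u_n}W$, so the girth is at most~$n$.

Conversely, suppose that $\xi = \sum_{U \in \cU} X^U w_U$ lies
in~$\cN$, where $1 \leq \#\cU \leq K$ and all $w_U \neq 0$.  Then $\xi
\neq 0$ by~\eqref{eq:XW} and the independence of the powers~$y^U$.  If
$A_\cU$ is their span, then $\xi \in A_\cU \otimes A^{\otimes(n-1)}$.
As $\xi$ is alternating, it lies in $A_\cU^{\otimes n}$.  Thus $\xi =
\sum_{u \in \cU^n} c_u y^u$, with $c_u = 0$ whenever $u$ has a
repeated coordinate.  Pick $u$ with $c_u \neq 0$, and pick $\varphi
\in \cA^{\otimes n}$ that is $1$ at~$u$ and $0$ elsewhere on~$\cU^n$.
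The corresponding functional gives $c_uP(u) = 0$.
\end{proof}

\begin{lemma}\label{l:cyclic}
Given a shift system $(V,X,W,\iota)$ of girth~$\varrho$ and an integer
$K \geq 1$, one can compute a shift system $(\QQ[x]/\langle \Phi
\rangle, x, W, \iota')$ of girth $\varrho'$ such that
\[
  \min(\varrho',K+1) = \min(\varrho,K+1).
\]
Here $\Phi$ is squarefree and has no root of absolute value $0$
or~$1$.
\end{lemma}

\begin{proof}
Multiplying $X$ by a nonzero rational number does not change the
girth.  So we may assume that the minimal polynomial~$q$ of~$X$ has no
root on the unit circle.  The ring $A = \QQ[y]/\langle q \rangle$ is a
product of fields, so the $A$-module~$V$ embeds in~$A^m$ for some~$m$.
Split $B = \{1,2,4,\ldots,2^{mK-1}\}$ into blocks $B_1,\ldots,B_m$ of
size~$K$, and let $N = 2^{mK+1}$.  Distinct translates of~$B$ in
$\ZZ/N\ZZ$ share at most one element.  Put $\Phi = q(x^N)$, and define
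$j : V \to \QQ[x]/\langle \Phi \rangle$ by
\[
  j(a_1,\ldots,a_m) = \sum_{i=1}^m \sum_{b \in B_i} x^b a_i(x^N).
\]
Let $\iota' = j\iota$.  Since $j(Xv) = x^Nj(v)$, we have $\varrho'
\leq \varrho$.

The ring $\QQ[x]/\langle \Phi \rangle$ is graded by $\ZZ/N\ZZ$.  For
$v \neq 0$, the element $j(v)$ has at least $K$ nonzero components,
all in degrees from~$B$.  Group a relation of length at most~$K$
for~$\iota'$ according to the residues $r$ of the shifts modulo~$N$.
It becomes
\[
  \sum_r x^r j(v_r) = 0, \quad\text{where}\quad
  v_r = \sum_{U \equiv r} X^{(U-r)/N}\iota(w_U).
\]
If some $v_r$ were nonzero, then the other summands could cancel at
most $K-1$ components of $x^rj(v_r)$.  Hence every $v_r$ vanishes, and
any residue that occurs yields a relation for~$\iota$ that is no
longer than the given one.
\end{proof}

\section{Linear ideals}\label{s:linear}

Here we show that a sufficiently sparse element of an ideal generated
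by linear forms is a combination of few generators
(Proposition~\ref{p:linear}).  For lower bounds on the number of terms
of polynomials vanishing on linear spaces, compare \cite{DKW}.

\begin{convention}
In this section, $\kk$ is a field of characteristic zero and $\cW$ is
a vector space of linear forms in $\kk[z_1,\ldots,z_\ell]$.  Its
\emph{weight} is the least number of terms in a nonzero element.  The
ideal that $\cW$ generates in the Laurent polynomial ring is~$I_\cW$.
For $H \in I_\cW$, let $\rk(H)$ be the least number of summands in an
expression $H = \sum_j z^{u_j}w_j$ with $u_j \in \ZZ^\ell$ and $w_j
\in \cW$.
\end{convention}

If the weight is at least~$2$, then the prime ideal $\langle \cW
\rangle \subset \kk[z]$ contains no variable, and so $I_\cW \cap
\kk[z] = \langle \cW \rangle$.  In that case, setting a variable equal
to zero is injective on~$\cW$ and lowers the weight by at most~$1$.

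\begin{lemma}\label{l:weight}
If $\cW$ has weight at least~$\Delta$, then every nonzero $H \in
\langle \cW \rangle$ has $|H| \geq \Delta$.
\end{lemma}

\begin{proof}
Use induction on~$\Delta$, the case $\Delta \leq 1$ being trivial.  We
may assume that no variable divides~$H$.  Since $H$ is not constant,
some variable occurs in it.  Setting that variable to zero leaves a
nonzero polynomial with fewer terms, to which induction applies.
\end{proof}

\begin{prop}\label{p:linear}
Let $k$ and $r$ be positive integers, and let $\cW$ have dimension at
most~$k$ and weight at least~$4r$.  If $H \in I_\cW$ and $|H| \leq
r^2/k$, then $\rk(H) \leq |H|/(2r)$.
\end{prop}

\begin{proof}
Set $\eta = 3r/(k+1)$.  We prove the following for $0 \leq s \leq r$:
if $\cW$ has dimension at most~$k$ and weight at least $3r+s$, and if
$H \in I_\cW$ has $|H| \leq s\eta$, then
\begin{equation}\label{eq:rank}
  (3r-s)\rk(H) \leq |H|.
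\end{equation}
The case $s=r$ gives the proposition.  We use induction on~$s$, and
for fixed~$s$ on~$|H|$.  The claim is trivial if $H=0$, and hence if
$s=0$.  Treating homogeneous components separately and multiplying by
a monomial, we may assume that $H$ is a homogeneous polynomial not
divisible by any variable.

First suppose that some variable $z_i$ occurs in at least $\eta$ terms
of~$H$.  Let $H_0 \neq 0$ and $\cW_0$ be obtained by setting $z_i=0$.
Then $|H_0| \leq (s-1)\eta$.  By induction on~$s$,
\[
  H_0 = \sum_{j=1}^{\rho} z^{u_j}\bar w_j
  \quad\text{with}\quad \bar w_j \in \cW_0
  \quad\text{and}\quad (3r-s+1)\rho \leq |H_0|.
\]
Lift each $\bar w_j$ to $w_j \in \cW$, which adds at most one term.
The element $H' = H - \sum_j z^{u_j}w_j$ of~$I_\cW$ satisfies
\[
  |H'| \leq |H| - |H_0| + \rho \leq |H| - (3r-s)\rho.
\]
As $\rho \geq 1$, induction on $|H|$ applies to~$H'$,
and~\eqref{eq:rank} follows.

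Now suppose that each variable occurs in fewer than $\eta$ terms.  The
zero set of~$\cW$ is a linear space of codimension at most~$k$, so it
is spanned by vectors $v$ with at most $k+1$ nonzero entries.  For
such~$v$, the derivative $\partial_vH$ lies in $\langle \cW \rangle$
and has fewer than $3r$ terms.  It vanishes by Lemma~\ref{l:weight}.
Therefore $H$ is a homogeneous polynomial in a basis of~$\cW$.  If its
degree were at least~$2$, then every $\partial H/\partial z_i$ would
lie in $\langle \cW \rangle$ and would vanish for the same reason,
which is absurd.  Thus $H \in \cW$, so $\rk(H)=1$ and $|H| \geq 3r$.
\end{proof}

\section{Test polynomials}\label{s:test}

The ideal $I_\cW$ is usually not principal.  Nevertheless there is a
single polynomial $G$ such that a sparse product $GH$ forces $H$ to
lie in that ideal (Proposition~\ref{p:G}).  Its main ingredient is a
solution of the difference equations defined by~$\cW$, truncated to a
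large box.

\begin{convention}\label{conv:sizes}
Fix positive integers $k$ and~$K$, and a multiple $\ell$ of~$8$ with
$\ell \geq 16Kk$.  Put $T = K\ell/8$ and $C = 2T$.  Choose a multiple
$L \geq 2C^2$ of~$C$ so large that
\[
  R = 2\ell(L+1)^{\ell-1}
  \quad\text{satisfies}\quad
  R \geq 16T \quad\text{and}\quad 5TR < L^\ell/(2C).
\]
Set $\sigma = \ell R$.  These numbers depend only on $k$, $K$,
and~$\ell$.  In this section, $\cW$ is a space of rational linear
forms in $z_1,\ldots,z_\ell$ of dimension at most~$k$ and weight at
least~$\ell/2$.
\end{convention}

\begin{lemma}\label{l:test}
One can compute $g_0 \in \ZZ[z]$, with exponents in
$\{1,\ldots,L\}^\ell$, such that
\begin{enumerate}
\item $|g_0w| \leq R$ for all $w \in \cW$, and
\item $|g_0H| \geq L^\ell/(2C)$ for all Laurent polynomials $H \notin
I_\cW$ with $|H| \leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Omega = \{1,\ldots,L\}^\ell$, and let $\cL$ be the zero set
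of~$\cW$.  No coordinate vanishes identically on~$\cL$.  Choose
rational points $p_1,\ldots,p_C \in \cL$ with nonzero coordinates and
distinct first coordinates, subject to this condition: a polynomial
with at most $C$ terms and exponents in~$\Omega$ that vanishes at all
of them lies in~$I_\cW$.  Each of the finitely many possible supports
spans a space of functions on~$\cL$ of dimension at most~$C$.  Hence
our requirements define a nonempty Zariski open subset of~$\cL^C$, and
a search finds a rational point in it.  Let $g_0$ be the following
polynomial, with denominators cleared:
\[
  \sum_{u \in \Omega} (p_1^{-u} + \cdots + p_C^{-u})\, z^u.
\]
For $u \in \ZZ^\ell$, let $H_u$ be the sum of the terms of~$H$ with
exponents in $u - \Omega$.  Up to a fixed nonzero factor, the
coefficient of $z^u$ in $g_0H$ is
\begin{equation}\label{eq:coef}
  \sum_{i=1}^C p_i^{-u} H_u(p_i).
\end{equation}

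If $H = w \in \cW$, then $g_0w$ has exponents in
$\{1,\ldots,L+1\}^\ell$.  For $u \in \{2,\ldots,L\}^\ell$ we have $H_u
= w$, so \eqref{eq:coef} vanishes.  This leaves at most $(L+1)^\ell -
(L-1)^\ell \leq R$ terms.

For item~2, cut $\Omega$ into $L^\ell/C$ runs, each consisting of $C$
consecutive points in the first coordinate direction.  Discard a run
if the first coordinate of one of its points is congruent modulo~$L$
to the first coordinate of an exponent of~$H$.  At most $CL^{\ell-1}$
runs are discarded, so at least $L^\ell/(2C)$ remain.  Along a
remaining run, $H_{u+Lm}$ is independent of~$u$ for each $m \in
\ZZ^\ell$.  Since $H = \sum_m H_{u+Lm}$, one of these summands lies
outside~$I_\cW$, and so it is nonzero at some~$p_i$.  By Vandermonde,
\eqref{eq:coef} is nonzero at some point of the run translated
by~$Lm$.  Different runs give exponents that differ modulo~$L$.
\end{proof}

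Introduce new variables $Y_0,\ldots,Y_R$ and define
\begin{equation}\label{eq:G}
  G = Y_0 - 1 - 4\big(g_0(z) + Y_1 + \cdots + Y_R\big).
\end{equation}
The factor $4$ matters only in Section~\ref{s:lacunary}.

\begin{prop}\label{p:G}
For $w \in \cW$ we have $|Gw| \leq 3\sigma$.  Conversely, if $H \in
\QQ[z^{\pm1},Y^{\pm1}]$ satisfies $|GH| \leq K\sigma/8$, then $H$ is
a sum of at most $8|GH|/\sigma$ products of a Laurent monomial with an
element of~$\cW$.
\end{prop}

\begin{proof}
Lemma~\ref{l:test} gives $|Gw| \leq (R+2)\ell + R \leq 3\sigma$.

For the converse, note that $K\sigma/8 = TR$, and write $H =
\sum_\beta H_\beta(z)Y^\beta$.  After homogenizing, $G$ is a linear
form with $R+2$ terms over the field $\QQ(z)$.  Since $TR \leq
(R/4)^2$, Proposition~\ref{p:linear} applies to the line spanned by
this form, with $r = R/4$.  It shows that at most $2T$ of
the~$H_\beta$ are nonzero.

Fix $\beta$ with $H_\beta \neq 0$.  For each other such~$\beta'$,
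there is at most one $i \in \{1,\ldots,R\}$ for which $Y_iY^\beta$
equals $Y^{\beta'}$ or some $Y_jY^{\beta'}$.  So for at least $R-2T
\geq R/2$ values of~$i$, the monomial $Y_iY^\beta$ arises in only one
way in the product $GH$, and its coefficient is $-4H_\beta$.
Therefore
\[
  |H| \leq 2|GH|/R \leq C.
\]
Now \eqref{eq:G} gives $|g_0H| \leq |GH| + (R+2)|H| \leq 5TR$.  By
Lemma~\ref{l:test} and Convention~\ref{conv:sizes}, every $H_\beta$
lies in~$I_\cW$.  Finally, $C = K\ell/4 \leq (\ell/8)^2/k$, so
Proposition~\ref{p:linear} applies to~$\cW$ with $r = \ell/8$.  It
yields $\sum_\beta \rk(H_\beta) \leq 4|H|/\ell \leq 8|GH|/\sigma$.
\end{proof}

\section{Lacunary specialization}\label{s:lacunary}

We shall replace the variables in~$G$ by widely spaced powers of~$x$,
obtaining a polynomial of the form $x^a - v(x)$.  Such a substitution
could create new sparse multiples of enormous degree.
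Proposition~\ref{p:cofactor} controls them by bounding the number of
terms in their cofactors, independently of the exponents in~$v$.

\begin{convention}
In this section $t$ is a positive integer, and $v = 1+4u$, where $u
\in \ZZ[x]$ is nonzero and $u(0)=0$.  Let $\ZZ_2\langle x \rangle$ be
the ring of power series whose coefficients are $2$-adic integers
tending to zero.  It contains $v^j$ for all $j \in \ZZ$.  The
\emph{norm} of a series is the largest $2$-adic absolute value of its
coefficients.
\end{convention}

The first lemma uses the noetherian argument by which Denef and van
den Dries \cite{DvdD} obtain Weierstrass preparation uniformly in
parameters.

\begin{lemma}\label{l:2adic}
For each integer $\rho \geq 0$ there is an integer $N(\rho) > \rho$,
depending also on $t$ and~$v$, with the following property.  If
\[
  \Psi = \sum_{i=1}^t c_i x^{r_i} v^{j_i} \neq 0,
  \quad\text{with } c_i \in \QQ,\ 0 \leq r_i \leq \rho,\ j_i \in \ZZ,
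\]
then only coefficients of~$\Psi$ in degrees at most $N(\rho)$ attain
its norm.
\end{lemma}

\begin{proof}
There are finitely many choices for the~$r_i$; fix one.  Scale so that
the $c_i$ are integers.  Expand $v^j = \sum_m \binom{j}{m}4^mu^m$.
The monomial $x^n$ occurs in $x^{r_i}u^m$ only if $\nu(n) \leq m \leq
n$, where $\nu(n) = \max(0,\lceil (n-\rho)/\deg u \rceil)$.  Also,
$2^m/m!$ lies in the localization~$\ZZ_{(2)}$.  Hence the coefficient
of~$x^n$ in~$\Psi$ equals $2^{\nu(n)}B_n(c,j)$ for a polynomial $B_n
\in \ZZ_{(2)}[c_1,\ldots,c_t,j_1,\ldots,j_t]$.  The ideal generated by
all~$B_n$ is generated by $B_0,\ldots,B_{n_0}$ for some~$n_0$.  Thus
the coefficient of~$x^n$ has absolute value at most
$2^{\nu(n_0)-\nu(n)}$ times the norm of~$\Psi$.  Since $\nu(n) \to
\infty$, the lemma follows.
\end{proof}

The second lemma is a Wronskian gap argument of the kind used in
\cite{CGKPS}.

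\begin{lemma}\label{l:wronskian}
Suppose that $\sum_{i=1}^t c_ix^{r_i}v^{j_i} = 0$.  If $J'-J >
\binom{t}{2}$ and no $j_i$ lies strictly between the integers $J$
and~$J'$, then the terms with $j_i \leq J$ sum to zero.
\end{lemma}

\begin{proof}
Let $\Psi$ be their sum, so that $\Psi \in v^{J'}\QQ[x^{\pm1}]$, and
suppose that $\Psi \neq 0$.  After renumbering, $\Psi$ is a
combination, with nonzero coefficients, of linearly independent
functions $f_i = x^{r_i}v^{j_i}$ with $j_i \leq J$, for $1 \leq i \leq
m$.  Let $\theta = x\,d/dx$.  Then $\theta^sf_i$ is $x^{r_i}v^{j_i-s}$
times a polynomial of degree at most $s\deg v$.  Consequently
\[
  \det(\theta^sf_i)_{0 \leq s < m,\, 1 \leq i \leq m}
  = x^{r_1+\cdots+r_m}\, v^{j_1+\cdots+j_m-\binom m2}\, Q
\]
for a polynomial $Q$ of degree at most $\binom m2 \deg v$.  By linear
independence, $Q \neq 0$.  Replacing $f_1$ by~$\Psi$ changes the
determinant by a nonzero constant, and $\theta^s\Psi \in
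v^{J'-s}\QQ[x^{\pm1}]$.  As $v(0) \neq 0$, it follows that
$v^{J'-j_1}$ divides~$Q$ in~$\QQ[x]$.  Hence $J'-J \leq \binom m2$, a
contradiction.
\end{proof}

\begin{prop}\label{p:cofactor}
For all sufficiently large~$a$, every $h \in \QQ[x^{\pm1}]$ with
$|(x^a-v)h| \leq t$ satisfies $|h| \leq t^4|v|^{t^3}$.
\end{prop}

\begin{proof}
Define $\gamma_0 = 0$ and $\gamma_{i+1} = N(t\gamma_i)$, and take $a >
\max(\deg v, t\gamma_{t+1})$.  Let $F = (x^a-v)h$ be nonzero with $|F|
\leq t$.  The exponents of~$F$ cut the circle $\ZZ/a\ZZ$ into at most
$t$ arcs.  For some $i \leq t$, no arc has length in
$(\gamma_i,\gamma_{i+1}]$.  At least one arc is longer
than~$\gamma_{i+1}$, and these long arcs separate the exponents into
clusters.  If a cluster starts at the residue~$b$, then its exponents
have the form $b+r+aj$ with $0 \leq r \leq t\gamma_i$.  Thus
\[
  F = \sum_b x^b F_b(x,x^a),
\]
where $F_b \in \QQ[x,Y^{\pm1}]$ has $x$-degree at most $t\gamma_i$,
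and $\sum_b |F_b| = |F|$.

We claim that every $\Psi_b = F_b(x,v)$ is zero.  If not, rescale $F$
so that the largest norm of any $\Psi_b$ is~$1$.  The ring $O =
\ZZ_2[x]/\langle x^a-v \rangle$ is free of rank~$a$ over~$\ZZ_2$, so
it receives a homomorphism from $\ZZ_2\langle x \rangle$.  In~$O$, the
element $x$ is a unit and $\sum_b x^b\Psi_b = 0$.  Reduce this
equation to $O/2O = \mathbb{F}_2[x]/\langle x^a-1 \rangle$.  By
Lemma~\ref{l:2adic}, each $\Psi_b$ reduces to a polynomial of degree
at most~$\gamma_{i+1}$, and at least one of these polynomials is
nonzero.  But the intervals $[b,b+\gamma_{i+1}]$ embed disjointly in
$\ZZ/a\ZZ$, so no cancellation is possible.  This proves the claim.

By Lemma~\ref{l:wronskian}, the terms of each $F_b$ split into blocks
that vanish at $Y=v$ and in which the exponents of~$Y$ differ by at
most~$t^3$.  Up to a power of~$Y$, such a block is $\sum c\,x^rY^j =
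\sum c\,x^r(Y^j-v^j)$ with $0 \leq j \leq t^3$.  Each quotient
$(Y^j-v^j)/(Y-v)$ has at most $t^3|v|^{t^3}$ terms.  Setting $Y = x^a$
gives the bound on~$|h|$.
\end{proof}

Once the cofactor has boundedly many terms, it lifts to several
variables.  To lift it we split its support into the components of a
graph on exponents, as is done for solutions of binomial systems in
\cite[Section~7]{DMM}.

\begin{lemma}\label{l:lift}
Let $G \in \QQ[Z_1,\ldots,Z_m]$ have exponents in $\{0,\ldots,L\}^m$,
and let $B \geq 1$.  Suppose that $\varepsilon \in \ZZ^m$ is not
orthogonal to any nonzero integer vector with entries at most $2BL$ in
absolute value.  Put $g = G(x^\varepsilon)$, where $x^\varepsilon =
(x^{\varepsilon_1},\ldots,x^{\varepsilon_m})$.  Then every $h \in
\QQ[x^{\pm1}]$ with $|h| \leq B$ can be written as
\[
  h = \sum_\Gamma x^{s_\Gamma} H_\Gamma(x^\varepsilon),
  \quad\text{where } H_\Gamma \in \QQ[Z^{\pm1}] \text{ and }
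  \sum_\Gamma |GH_\Gamma| = |gh|.
\]
\end{lemma}

\begin{proof}
Join two exponents of~$h$ if their difference is $\varepsilon \cdot
(p-p')$ for exponents $p,p'$ of~$G$.  Let $h_\Gamma$ be the part
of~$h$ supported on a connected component~$\Gamma$.  The products
$gh_\Gamma$ have disjoint supports.  Fix $s_\Gamma \in \Gamma$.  Every
element of~$\Gamma$ has the form $s_\Gamma + \varepsilon \cdot q$,
where the entries of $q \in \ZZ^m$ are at most $(B-1)L$ in absolute
value.  This defines~$H_\Gamma$.  The exponents of $GH_\Gamma$ have
entries at most $BL$ in absolute value, so they stay distinct under
the substitution $Z = x^\varepsilon$.  Hence $|GH_\Gamma| =
|gh_\Gamma|$.
\end{proof}

\section{Squarefree polynomials from shift systems}\label{s:transfer}

We now assemble the constructions.  The order of the choices matters:
the sizes come first, then all exponents but one, then the
coefficients, and finally the top exponent~$a$.

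\begin{theorem}\label{t:transfer}
Given a shift system of girth~$\varrho$ and an integer $K \geq 1$, one
can compute a positive integer $\sigma$ and polynomials $v,\Phi \in
\QQ[x]$ such that the polynomials $f_a = (x^a-v)\Phi$, for $a \geq 1$,
are nonzero and have the following properties.
\begin{enumerate}
\item If $\varrho \leq K$, then $\tau(f_a) \leq 3\sigma\varrho$ for
all~$a$.
\item If $\varrho > K$, then $\tau(f_a) > K\sigma/8$ for all
sufficiently large~$a$.
\item $f_a$ is squarefree for all sufficiently large odd~$a$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:cyclic} we may assume that $V = \QQ[x]/\langle \Phi
\rangle$ and $X = x$, where $\Phi$ is squarefree and has no root of
absolute value $0$ or~$1$.  Let $\delta = \deg\Phi$ and $k = \dim W$.
Adopt Convention~\ref{conv:sizes} with $\ell \geq 2(\delta+k)$, and
set
\[
  t = K\sigma/8 \quad\text{and}\quad B = t^4(L^\ell+R+1)^{t^3}.
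\]
Choose positive integers $e_1,\ldots,e_\ell,E_1,\ldots,E_R$ in this
order, each exceeding $2BL$ times the sum of its predecessors.  As $x$
is a unit in~$V$, its powers beyond any given exponent span~$V$.  So
we can also arrange that $x^{e_1},\ldots,x^{e_\delta}$ is a basis
of~$V$.

Identify $W$ with the polynomials of degree less than~$k$ in one
variable.  For $w \in W$ define
\[
  \lambda_w = \sum_{i \leq \delta} c_i(w)z_i
  + \sum_{\delta < i \leq \ell} w(i)z_i,
\]
where the $c_i(w)$ are determined by requiring $\lambda_w(x^e) =
\iota(w)$ in~$V$.  The form $\lambda_w$ depends linearly on~$w$, and
for $w \neq 0$ it has more than $\ell-\delta-k \geq \ell/2$ terms.
Let $\cW$ be the space of these forms.  Take $g_0$ from
Lemma~\ref{l:test} and $G$ from~\eqref{eq:G}, and put
\[
  v = 1 + 4\big(g_0(x^e) + x^{E_1} + \cdots + x^{E_R}\big).
\]
This has the form required in Section~\ref{s:lacunary}, and $|v| \leq
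L^\ell+R+1$.  The polynomial $g = x^a-v$ is obtained from~$G$ by
substituting $z_i = x^{e_i}$, $Y_i = x^{E_i}$ for $i \geq 1$, and $Y_0
= x^a$.  It is nonzero because $g(0)=-1$.

For item~1, take a relation of length $\varrho \leq K$ and set $h =
\sum_{U} x^U\lambda_{w_U}(x^e)$.  Then $\Phi$ divides~$h$.  Distinct
translates of $\{e_1,\ldots,e_\ell\}$ share at most one element, and
each summand of~$h$ has more than $K$ terms, so $h \neq 0$.  Thus $gh$
is a nonzero multiple of~$f_a$, and $|gh| \leq \sum_U |G\lambda_{w_U}|
\leq 3\sigma\varrho$ by Proposition~\ref{p:G}.

For item~2, let $a$ be large, and suppose that $f_a$ has a nonzero
multiple $gh$ with $|gh| \leq t$, where $\Phi$ divides~$h$.
Proposition~\ref{p:cofactor} gives $|h| \leq B$.  Lemma~\ref{l:lift}
applies once $a$ exceeds $2BL$ times the sum of the other exponents.
Applying Proposition~\ref{p:G} to each~$H_\Gamma$, we find that $h$ is
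a sum of at most $8t/\sigma = K$ Laurent polynomials
$x^U\lambda_w(x^e)$.  Combine the summands with equal~$U$ and discard
those with $w=0$.  Some summand remains because $h \neq 0$.  Reducing
modulo~$\Phi$ now gives a relation of length at most~$K$, so $\varrho
\leq K$.

For item~3, let $a > \deg v$ be odd.  Then $g$ is monic and congruent
to $x^a-1$ modulo~$2$, so it is squarefree.  A root $\alpha$ of~$\Phi$
satisfies $\alpha^a = v(\alpha)$ for at most one~$a$, since its
absolute value is neither $0$ nor~$1$.  Hence $g$ and~$\Phi$ are
coprime for large~$a$.
\end{proof}

\begin{remark}
Lemma~\ref{l:2adic} does not tell us how large $a$ must be.  The
reduction in the next section searches over all~$a$, so it needs no
such estimate.
\end{remark}

\section{The effective Mordell--Lang problem}\label{s:ML}

We can now prove the first two of Answers~\ref{a}.  Two problems are
\emph{Turing equivalent} if each can be solved by an algorithm that is
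allowed to call an arbitrary solver for the other.

\begin{theorem}\label{t:main}
Fix an integer $\kappa \geq 1$.  The following problems are Turing
equivalent, where $f$ ranges over the nonzero squarefree polynomials
in~$\QQ[x]$.
\begin{enumerate}
\item Given $f$, find an integer $D$ such that some multiple of~$f$
with $\tau(f)$ terms has degree at most~$D$.
\item Given $f$, compute $\tau(f)$.
\item Given $f$, find an integer $\tilde\tau(f)$ with $\tau(f) \leq
\tilde\tau(f) \leq \kappa\tau(f)$.
\item Given a power sum, express its zero set as a finite union of
cosets.
\end{enumerate}
\end{theorem}

\begin{proof}
A degree bound reduces the computation of $\tau(f)$ to linear algebra
on finitely many supports.  Conversely, once $\tau(f)$ is known, a
search through all supports of that size finds a sparsest multiple.
So problems 1 and~2 are equivalent.  A solver for problem~2 also
solves problem~3.

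Next we solve problem~2 using problem~4.  We may assume that $f$ is
nonconstant and $f(0) \neq 0$.  Let $\alpha_1,\ldots,\alpha_d$ be its
roots.  As $f$ is squarefree, $\tau(f) \leq t$ holds exactly when the
$d \times t$ matrix $(\alpha_i^{u_j})$ has rank less than~$t$ for some
distinct integers $u_1,\ldots,u_t$.  For $t \leq d$, the vanishing of
its maximal minors is equivalent to the vanishing of a single power
sum.  Compute the zero set of that power sum.  A coset contains a
point with distinct coordinates exactly when it lies in none of the
hyperplanes $u_i = u_j$, and this can be checked.  Since $\tau(f) \leq
d+1$, we obtain~$\tau(f)$.

It remains to solve problem~4 using problem~3.  We do so in three
steps.

\emph{Step 1.}
For $P$ as in Proposition~\ref{p:tensor}, we decide whether there is a
zero with distinct coordinates.  Set $K = 24\kappa n$, and apply
Proposition~\ref{p:tensor} followed by Theorem~\ref{t:transfer}.
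Search in parallel for such a zero, and for an integer $a$ such that
$f_a$ is squarefree and $\tilde\tau(f_a) > 3\kappa n\sigma$.  If a
zero exists, then $\tau(f_a) \leq 3n\sigma$ for all~$a$, so only the
first search succeeds.  If not, then for large odd~$a$ the polynomial
$f_a$ is squarefree with $\tau(f_a) > K\sigma/8 = 3\kappa n\sigma$, so
only the second search succeeds.

\emph{Step 2.}
Given any power sum $P$ on~$\ZZ^n$ and integer affine forms
$l_1,\ldots,l_m$, we decide whether $P$ has a zero at which no~$l_j$
vanishes.  Introduce unknowns $p_i,p_i',p_i''$ for $1 \leq i \leq n$
and $q_j,q_j'$ for $1 \leq j \leq m$.  Put $u_i = p_i+p_i'-2p_i''$,
and consider the power sum
\[
  P(u)^2 + \sum_{j=1}^m \big(2^{q_j-q_j'} - 2^{l_j(u)}\big)^2
\]
in these $3n+2m$ unknowns.  It is invariant under diagonal
translation.  A zero with distinct coordinates gives $P(u)=0$ and
$l_j(u) = q_j-q_j' \neq 0$.  Conversely, any $u$ of the desired kind
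comes from a zero with distinct coordinates.  Indeed, choose distinct
entries within each triple and each pair, and then translate the
triples and pairs far apart.  Now apply Step~1 to the product of this
power sum over all permutations of its unknowns.

\emph{Step 3.}
Enumerate all finite unions $\bigcup_j (c_j+\Lambda_j)$ of cosets
in~$\ZZ^n$.  By Laurent's theorem one of them is the zero set of~$P$,
so it suffices to test a given union.  To test whether $P$ vanishes on
a coset, parametrize the coset, collect equal characters, and use the
linear independence of distinct characters.

To test whether $P$ has a zero outside the union, choose $M \geq 1$
with $M(\QQ\Lambda_j \cap \ZZ^n) \subseteq \Lambda_j$ for all~$j$.
Consider one residue class modulo $M\ZZ^n$.  Its intersection with
$c_j+\Lambda_j$ is either empty or equal to its intersection with the
affine space $c_j+\QQ\Lambda_j$.  Within this class, the complement of
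the union is therefore a finite union of sets, each defined by the
nonvanishing of finitely many affine forms.  Parametrize the class and
apply Step~2 to each of these sets.
\end{proof}

\begin{corollary}
An algorithm that decides, for squarefree $f \in \ZZ[x]$ and an
integer~$t$, whether $f$ has a nonzero multiple with at most $t$ terms
would decide the Skolem problem for simple rational linear recurrences
of every order.
\end{corollary}

\begin{proof}
Apart from its initial term, such a recurrence sequence agrees with a
power sum in one variable.  Theorem~\ref{t:main} computes the zeros of
that power sum.
\end{proof}

\section{Large Galois groups}\label{s:galois}

The polynomials in Theorem~\ref{t:transfer} are reducible.  We close
by showing that a large Galois group leads to an unconditional degree
bound.  As in the gap principle of Lenstra \cite{Len}, on which the
algorithm in \cite{GRT} relies, we split a multiple at large gaps
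between its exponents.  There the gaps must be large compared with the
height of the multiple.  Here we use many roots at once, as Bilu and
Luca \cite{BL} do for trinomials, and no height enters.

Call a nonzero multiple $F$ of~$f$ \emph{minimal} if $F(0) \neq 0$ and
no nonzero multiple of~$f$ is supported on a proper subset of the
support of~$F$.

\begin{theorem}\label{t:galois}
Let $t \geq 2$, and let $f \in \QQ[x]$ be squarefree with $f(0) \neq
0$.  Assume that the Galois group of~$f$ is transitive on sets of $k$
roots for every $k<t$, and that the roots have at least $t$ different
absolute values.  Then one can compute a bound for the degrees of all
minimal multiples of~$f$ with at most $t$ terms.  In particular, it is
decidable whether $\tau(f) \leq t$.
\end{theorem}

\begin{proof}
In this proof, $|\cdot|$ denotes the complex absolute value.  Fix
roots with $|\alpha_1| < \cdots < |\alpha_t|$, and let $\gamma \geq 0$
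be an integer.

Suppose that a nonempty set $E \subseteq \{0,\ldots,t\gamma\}$ of size
$k<t$ supports no nonzero multiple of~$f$.  The matrix $(\alpha^e)$,
with $\alpha$ running over all roots and $e$ over~$E$, then has
rank~$k$.  Its maximal minors are conjugate up to sign, so all of them
are nonzero.  By bounding finitely many matrices and their inverses,
we can compute $c = c(\gamma) \geq 1$ with the following property.  If
$Q$ is supported on such a set~$E$ and its largest coefficient has
absolute value~$1$, then $|Q(\alpha)| \leq c$ for all roots~$\alpha$,
and $|Q(\alpha)| < 1/c$ for at most $k-1$ roots.  Compute an integer
$\gamma^+ > \gamma$ such that
\begin{equation}\label{eq:gap}
  |\alpha_{i+1}/\alpha_i|^{\gamma^+} > (tc^2)^2
  \quad\text{for } 1 \leq i < t.
\end{equation}

Let $F$ be a minimal multiple with at most $t$ terms, and suppose that
no gap between consecutive exponents of~$F$ lies in
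$(\gamma,\gamma^+]$.  We claim that every gap is at most~$\gamma$.
Otherwise, split $F$ at its large gaps as
\[
  F = \sum_{j=1}^m b_jx^{U_j}Q_j, \qquad m \geq 2, \qquad
  U_{j+1}-U_j > \gamma^+,
\]
where each $Q_j$ has degree at most $t\gamma$ and largest coefficient
of absolute value~$1$.  By minimality, the previous paragraph applies
to each~$Q_j$.  In total, at most $t-m$ roots satisfy $|Q_j(\alpha)| <
1/c$ for some~$j$.  Hence at least $m$ of $\alpha_1,\ldots,\alpha_t$
do not.  For each of these roots~$\alpha$, set
\[
  J(\alpha) = \Big\{\, j : tc^2\,|b_j\alpha^{U_j}| \geq
  \max_i |b_i\alpha^{U_i}| \,\Big\}.
\]
This set has at least two elements, because $F(\alpha)=0$ and $1/c
\leq |Q_j(\alpha)| \leq c$ for all~$j$.  Let $\alpha$ and~$\beta$ be
two of these roots with $|\alpha| < |\beta|$.  If $j \in J(\alpha)$
and $j' \in J(\beta)$, then $|\beta/\alpha|^{U_j-U_{j'}} \leq
(tc^2)^2$, so $j \leq j'$ by~\eqref{eq:gap}.  We thus have $m$ subsets
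of $\{1,\ldots,m\}$, each with at least two elements, such that the
maximum of each is at most the minimum of the next.  That would
require $m+1$ indices, so the claim holds.

Finally, set $\gamma_0 = 0$ and $\gamma_{i+1} = \gamma_i^+$.  Any
minimal multiple with at most $t$ terms has at most $t-1$ gaps, so one
of the intervals $(\gamma_i,\gamma_{i+1}]$ with $i<t$ contains none of
them.  By the claim, its degree is at most $t\gamma_{t-1}$.  If
$\tau(f) \leq t$, then a sparsest multiple, divided by a suitable
power of~$x$, is one of these minimal multiples.
\end{proof}

\begin{corollary}\label{c:galois}
Let $f \in \QQ[x]$ have degree $d \geq 5$ and Galois group~$S_d$.  It
is decidable whether $\tau(f) \leq t$ for every $t \leq \lceil d/2
\rceil$.  If all roots of~$f$ are real, then $\tau(f)$ is computable.
\end{corollary}

\begin{proof}
Suppose that roots $\alpha$ and $\beta \notin \{\alpha,\bar\alpha\}$
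satisfy $\alpha\bar\alpha = \beta\bar\beta$.  Apply the transposition
that exchanges $\alpha$ with a root $\omega \notin
\{\alpha,\bar\alpha,\beta,\bar\beta\}$.  If $\alpha$ is not real, this
gives $\omega = \alpha$.  If $\alpha$ is real, it gives $\omega =
-\alpha$, and then by transitivity every root other than $\alpha$
equals~$-\alpha$.  Both conclusions are absurd.  So the roots have at
least $\lceil d/2 \rceil$ different absolute values, and $d$ of them
if all roots are real.  Now apply Theorem~\ref{t:galois}, recalling
that $\tau(f) \leq d+1$.
\end{proof}

\end{document}
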